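\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A sharp linear length bound on geodesics in Riemannian 2-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k^\text{th}$-shortest geodesic between points $p$ and $q$ of a Riemannian 2-sphere has length at most $kP-\dist(p,q)$, where $P$ is the largest perimeter of a triangle with two of its vertices at $p$ and $q$. The coefficient of $kP$ is optimal. In terms of the diameter $d$, we obtain the bound $(3k-2)d$, and $(7k+9)d/4$ for geodesic loops. These improve the bounds $8kd$ and $6kd$ of H.\,Y.~Cheng. Examples show that the coefficient $3$ cannot be lowered below $3/2$.
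\end{abstract}

\maketitle

\section{Introduction}

A theorem of J.-P.~Serre provides infinitely many geodesics between any two points $p$ and $q$ of a closed Riemannian manifold \cite{Serre}. Let $\ell_k$ denote the length of the $k^\text{th}$-shortest one. To cover degenerate cases, we define $\ell_k$ as the infimum of all $L$ such that at least $k$ geodesics from $p$ to $q$ are shorter than $L$. A.~Schwarz showed that $\ell_k$ grows at most linearly, at a rate depending on the metric \cite{Schwarz}. One would like to control this rate by distances alone.

In dimension $n$, A.~Nabutovsky and R.~Rotman proved that $\ell_k\le 4nk^2d$, where $d$ is the diameter \cite{NRMorse}. On 2-spheres they obtained $22kd$, and $20kd$ for non-constant geodesic loops at a given point \cite{NRSegments,NRLoops}. H.\,Y.~Cheng lowered these bounds to $8kd$ and $6kd$, and to $7kd$ and about $5kd$ for generic metrics \cite{Cheng}.

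This paper improves all four of Cheng's bounds. It also determines the optimal growth rate when the size of the sphere $M$ is measured by
\[
P=\max_{x\in M}\big(\dist(p,x)+\dist(x,q)+\dist(q,p)\big)\le 3d .
\]

\begin{theorem}[Main Result]\label{thm:main}
Let $M=(\Sp,g)$ be a smooth Riemannian 2-sphere of diameter $d$, let $p,q\in M$, and let $k\ge1$.
\begin{enumerate}
\item[(i)] $\ell_k\le kP-\dist(p,q)$.
\item[(ii)] $\ell_k\le(3k-2)d$.
\item[(iii)] If $L>(7k+1)d/2$, then there are $k$ non-constant geodesic loops based at $p$ and shorter than $L$, no two of which are equal or reverse to each other. Hence, if the two orientations of a loop are counted separately, the $k^\text{th}$-shortest non-constant geodesic loop at $p$ has length at most $(7k+9)d/4$.
\end{enumerate}
\end{theorem}

(As in \cite{Cheng}, distinct geodesics may have the same image.) The coefficient of $kP$ in (i) cannot be improved, even if one allows an additive error that depends on the metric.

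\begin{theorem}\label{thm:sharp}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a smooth Riemannian 2-sphere with points $p\ne q$ such that $\ell_k\ge(1-\epsilon)kP$ for all even $k$.
\item[(ii)] There is a smooth Riemannian 2-sphere with points $p\ne q$ such that $\ell_k\ge(\frac32-\epsilon)kd$ for all even $k$.
\end{enumerate}
\end{theorem}

Thus the best coefficient of $kd$ lies between $3/2$ and $3$. We do not determine it, and we make no claim of optimality for loops. In particular, we do not know whether $P$ can be replaced by $P-\dist(p,q)$ in the leading term, which would give the coefficient $2$.

\begin{remark}
Every closed connected surface satisfies $\ell_k\le(3k-1)d$. The fundamental group is generated by loops of length at most $2d$, so if it is infinite, minimizing in $k$ different homotopy classes gives $\ell_k\le(2k-1)d$. The double cover of a projective plane has diameter at most $2d$. Indeed, two points more than $2d$ apart would be more than $d$ from their midpoint, and hence both within $d$ of its image under the deck transformation. Now apply Theorem~\ref{thm:main}(ii) to both lifts of $q$, with $\lceil k/2\rceil$ in place of $k$.
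\end{remark}

\subsection{Notation}

Paths are $H^1$ maps $[0,1]\to M$, with the $H^1$ topology. Concatenation is written as juxtaposition, and $\rev\gamma$ is the reversal of $\gamma$. Homology has coefficients in $\mathbb Z/2$. We put
\[
\delta=\dist(p,q),\quad R=\max_x\dist(x,q),\quad \rho(y)=\max_x\big(\dist(y,x)+\dist(x,q)\big),
\]
and $\rho=\rho(p)$. Then $P=\rho+\delta$ and $\rho(y)\le2d$, and the triangle inequality gives $2\delta\le 2R\le P$.

Let $\Omega_x$ be the space of paths from $p$ to $x$, and write
\[
H_k(x,t)=H_k\big(\{\gamma\in\Omega_x:\length(\gamma)<t\}\big),\qquad V_k(t)=H_k(q,t).
\]
We call $t$ the \emph{level}, and we use the same symbol for a class and for its images at higher levels. The Pontryagin ring $H_*(\Omega_p)$ is the polynomial ring on a class $u$ of degree one \cite{BottSamelson}, so $H_k(\Omega_x)=\mathbb Z/2$ for all $k\geq0$. A class in $H_k(x,t)$ is \emph{essential} if its image in $H_k(\Omega_x)$ is nonzero.

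\subsection{Prior work}

The proofs in \cite{NRLoops,NRSegments,Cheng} rest on a dichotomy. Either $M$ has a sweep-out by short curves, which yields short representatives of all the powers $u^k$, or $M$ contains a convex annulus with many short geodesics winding around it. Some alternative to the first case is necessary, since the diameter does not control sweep-outs \cite{Liokumovich}. Cheng's improvements come from a recursion along the cut locus and from a pigeonhole argument for the gaps between critical levels. His bound $8kd$ is the one quoted for surfaces in the more recent paper \cite{BCRS}.

For $k=2$, Theorem~\ref{thm:main}(ii) recovers the bound $4d$ of \cite{NRSecond}. Sweep-outs by curves of length at most $3d$ were constructed under additional hypotheses in \cite{NRAnnouncement}. As for lower bounds, F.~Balacheff, C.~Croke and M.~Katz disproved the conjectured inequality $\ell_k\le kd$ using Zoll metrics close to the round one \cite{BCK}. Theorem~\ref{thm:sharp}(ii) shows that it fails by a factor arbitrarily close to $3/2$.

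\subsection{Novel contributions}

\subsubsection*{Moving an endpoint}
We construct no sweep-out. Instead we raise the degree of an essential class by one at a time, by moving the endpoint of its paths over all of $M$. Comparing two ways of doing so costs a trip to $q$ and back. The new class appears at some point $x$, and we begin the next step at $x$ without returning to $q$. A step then costs $3d$. It can be delayed only by further geodesics from $p$ to $q$, and these enter the count.

The tool is a length-filtered form of Serre's spectral sequence \cite{Serre}. The idea of detouring along minimizing geodesics to exploit the absence of short geodesics is due to Nabutovsky and Rotman \cite{NRSecond,NRMorse}. Lemma~\ref{lem:bigon} is a homological relative of Cheng's recursion. Births and deaths of classes are the usual language of persistent homology; see \cite{BMW} for its use on loop spaces.

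\subsubsection*{Reversing loops}
In odd degrees there is a cheaper step, which applies a standard operation from Smith theory to the reversal of loops. When no delays occur, the two kinds of step cost $2\rho$ and $2\delta$ in turn. Their average is $P$.

\subsubsection*{Refocusing spheres}
In our examples, all geodesics from $p$ return to $p$ at the same time $T$. (See \cite[Chapter~7]{Besse} for such manifolds.) We make $T$ almost four times the largest distance from $p$, by deforming the metric inside a spherical Reuleaux triangle without changing its constant width.

\subsection{Organizational structure}

Section~\ref{sec:count} relates the number of geodesics to the groups $V_k(t)$. Sections~\ref{sec:move} and~\ref{sec:reverse} establish the two ways of raising the degree. They are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. Section~\ref{sec:examples}, which is independent of the others, proves Theorem~\ref{thm:sharp}.

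\section{Counting Geodesics by Births and Deaths}\label{sec:count}

Appending a path $\gamma$ from $y$ to $x$ of length at most $a$ defines a linear map
\[
H_k(y,t)\to H_k(x,t+a),\qquad z\mapsto z\gamma,
\]
which we call \emph{transport}. It sends essential classes to essential classes. It is unchanged by a fixed-endpoint homotopy of $\gamma$ through paths of length at most $a$. In particular:
\begin{enumerate}
\item[(T1)] $z\gamma\rev\gamma=z$ at level $t+2\length(\gamma)$.
\item[(T2)] If $\gamma_n\to\gamma$ with fixed endpoints and $\length(\gamma)<a$, then $z\gamma_n=z\gamma$ at level $t+a$ for all large $n$.
\end{enumerate}

For the rest of this section, fix $L>0$ and suppose that the number $N$ of geodesics from $p$ to $q$ shorter than $L$ is finite. For $0\le c<L$ and small $\epsilon>0$, consider the map $V_k(c)\to V_k(c+\epsilon)$. The dimensions of its cokernel and kernel are the numbers of \emph{births} and \emph{deaths} in degree $k$ at $c$. Let $B_k$ and $D_k$ be their respective totals over all $c<L$. The next lemma is the reason why no genericity assumption is needed on a surface.

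\begin{lemma}\label{lem:count}
One can assign a \emph{degree} to some of these $N$ geodesics with the following property. The number of geodesics of length $c$ and degree $k$ is the number of births in degree $k$ at $c$ plus the number of deaths in degree $k-1$ at $c$. If $p=q$, the assignment is invariant under reversal. Moreover:
\begin{enumerate}
\item[(a)] $\sum_k(B_k+D_k)\le N$.
\item[(b)] $B_k=D_k+\dim V_k(L)$, and $B_k\ge\dim V_k(t)$ for all $t\le L$.
\item[(c)] If $s_0,W>0$ and $s_0+(D_k+1)W\le L$, then $V_k(s)\to V_k(s+W)$ is injective for some $s\in[s_0,s_0+D_kW]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths of energy less than $t^2$ include into the paths of length less than $t$. This inclusion is a weak homotopy equivalence, by the standard deformation to broken geodesics \cite[\S16]{Milnor} and reparametrization. So we may apply Morse theory to the energy. The groups $V_k(t)$ change only when $t$ passes the length $c$ of a geodesic. The relative homology of the sublevel sets at $c+\epsilon$ and $c$ is the direct sum of the local homology groups of the geodesics of length $c$.

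By the shifting theorem of Gromoll and Meyer \cite{GM}, the local homology of an isolated critical point of nullity $\nu$ is, up to a shift of degree, that of an isolated critical point of a function of $\nu$ variables. On a surface, the Jacobi fields vanishing at both ends of a geodesic form a space of dimension $\nu\le1$. The local homology therefore has total dimension at most one. When it is nonzero, its degree is the degree we assign. The long exact sequence of the pair gives the stated property, from which (a) and (b) follow.

For (c), one of the $D_k+1$ intervals $[s_0+iW,s_0+(i+1)W)$, $0\le i\le D_k$, contains no death in degree $k$.
\end{proof}

\section{Raising the Degree by Moving an Endpoint}\label{sec:move}

\begin{proposition}\label{prop:move}
Let $k\geq0$, $\eta>0$ and $y\in M$, and let $Z\subset H_k(y,t)$ be a finite-dimensional subspace. Suppose that $s\ge t+\rho(y)+\eta$ and that
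\begin{equation}\label{eq:inj}
V_k(s)\to V_k(s+2R+\eta)\quad\text{is injective.}
\end{equation}
\begin{enumerate}
\item[(a)] If $Z$ contains an essential class, then so does $H_{k+1}(x,s+\dist(x,q)+\eta)$ for some $x\in M$. By transport, so does $V_{k+1}(s+2R+\eta)$.
\item[(b)] Let $\sigma$ be a minimizing geodesic from $y$ to $q$. For some $s'\le s+2R+\eta$, the dimension of $V_{k+1}(s')$ is at least the rank of the map $Z\to V_k(s)$, $z\mapsto z\sigma$.
\end{enumerate}
\end{proposition}

We assume the hypotheses of the proposition throughout this section.

\subsection{Independence of the minimizing geodesic}

\begin{lemma}\label{lem:bigon}
Let $z\in Z$. If $\alpha,\alpha'$ are minimizing geodesics from $y$ to a point $x$, and $\beta$ is a minimizing geodesic from $x$ to $q$, then $z\alpha\beta=z\alpha'\beta$ in $V_k(s)$.
\end{lemma}

\begin{proof}
Write $\alpha\sim\alpha'$ if the equality holds for some $\beta$. It then holds for any other choice $\beta'$. Indeed, transport along $\rev\beta\beta'$ and (T1) give $z\alpha\beta'=z\alpha'\beta'$ at level $s+2R$, and \eqref{eq:inj} brings this down to level $s$. Hence $\sim$ is an equivalence relation.

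Suppose that pairs $(\alpha_n,\alpha_n')$ with common endpoints converge to $(\alpha,\alpha')$. Along any subsequence on which the corresponding $\beta_n$ converge, (T2) applies. It follows that
\begin{equation}\label{eq:limit}
\text{for large $n$,}\quad \alpha_n\sim\alpha_n'\iff\alpha\sim\alpha'.
\end{equation}
So the inequivalent pairs form a compact set. Assume that it is nonempty, and choose such a pair $(\alpha,\alpha')$ making the smallest angle at $y$. These two geodesics meet only at $y$ and at their endpoint $x$. Let $B$ be a closed disk that they bound and that has this angle at $y$.

A minimizing geodesic from $y$ to an interior point of $B$ meets $\partial B$ only at $y$. Otherwise it would begin along $\alpha$ or $\alpha'$ and continue past the cut point $x$. Thus it leaves $y$ strictly inside the angle of $B$.

Suppose that some minimizing geodesic $\alpha''$ from $y$ to $x$ leaves $y$ strictly inside this angle. Then $\alpha\sim\alpha''\sim\alpha'$ by minimality, which is a contradiction.

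Otherwise, take arcs $\kappa_n$ shrinking to $x$ that cross the interior of $B$ from $\alpha\setminus\{x\}$ to $\alpha'\setminus\{x\}$. Fix disjoint closed neighborhoods of $\alpha$ and $\alpha'$ in the space of minimizing geodesics from $y$. For large $n$, compactness shows that every minimizing geodesic from $y$ to a point of $\kappa_n$ lies in one of these neighborhoods. This covers $\kappa_n$ by two closed sets, each containing one endpoint, so the two sets meet. They meet at an interior point of $\kappa_n$, because each endpoint is reached by a unique minimizing geodesic. We obtain minimizing geodesics $\alpha_n\to\alpha$ and $\alpha'_n\to\alpha'$ with a common endpoint in the interior of $B$. They make a smaller angle at $y$, so $\alpha_n\sim\alpha_n'$. This contradicts \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:near}
There is $\epsilon_0\in(0,\eta/2]$ with the following property. Let $z\in Z$, let $\alpha,\alpha'$ be minimizing geodesics from $y$ to $x,x'$, and let $c$ be a constant-speed path from $x$ to $x'$ of length at most $\epsilon_0$. Then $z\alpha c=z\alpha'$ in $H_k(x',s+\dist(x',q))$.
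\end{lemma}

\begin{proof}
Let $\beta$ be a minimizing geodesic from $x'$ to $q$. If $\epsilon_0$ is small enough, then $z\alpha c\beta=z\alpha'\beta$ in $V_k(s)$. Otherwise, since $Z$ is a finite set, a convergent sequence of counterexamples with $\length(c)\to0$ would contradict (T2) and Lemma~\ref{lem:bigon}. Now transport along $\rev\beta$ and apply (T1). This is valid at the stated level because $t+\dist(y,x')+\dist(x',q)+2\epsilon_0\le s$.
\end{proof}

\subsection{A spectral sequence with three columns}

Let $\epsilon=\epsilon_0/2\le\eta/4$. Choose a smooth triangulation of $M$ in which $q$ is interior to a triangle $T_0$ and every straight segment in a simplex has length at most $\epsilon$. For $0<a\le\infty$ define
\[
\Pa^a=\{\gamma:\gamma(0)=p,\ \length(\gamma)<a+\dist(\gamma(1),q)\}.
\]
By the triangle inequality, $\Pa^a$ contains every initial arc of each of its paths. So it is contractible.

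For a simplex $\tau$, let $\Pa^a_\tau$ consist of the paths in $\Pa^a$ that end in the open star of $\tau$. The sets $\Pa_v^a$, for vertices $v$, form an open cover of $\Pa^a$. Its Mayer--Vietoris spectral sequence has
\[
E^1_{i,k}(a)=\bigoplus_{\dim\tau=i}H_k(\Pa^a_\tau),\qquad i=0,1,2,
\]
and converges to the homology of a point. Therefore
\begin{equation}\label{eq:d2}
d^2:E^2_{2,k}(a)\to E^2_{0,k+1}(a)
\end{equation}
is an isomorphism, and it is natural in $a$. An element of the left side is a family of classes in $H_k(\Pa^a_T)$, one for each triangle $T$, such that the classes of two triangles sharing an edge $e$ agree in $H_k(\Pa^a_e)$. The right side is the quotient of $\bigoplus_vH_{k+1}(\Pa^a_v)$ that identifies the two images of $H_{k+1}(\Pa^a_e)$ for each edge $e$.

Suppose that $\tau=x$ is a vertex, or that $\tau$ is a triangle with $x$ in its interior. Extending paths by the straight segment to $x$ gives a map
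\[
H_*(\Pa^a_\tau)\to H_*(x,a+\dist(x,q)+2\epsilon).
\]
We call this \emph{sliding} to $x$. It does not change the image of a class in $H_*(\Pa_\tau^{a+2\epsilon})$.

\begin{proof}[Proof of Proposition~\ref{prop:move}]
For each triangle $T$ choose an interior point $x_T$ and a minimizing geodesic $\alpha_T$ from $y$ to $x_T$, with $x_{T_0}=q$ and $\alpha_{T_0}=\sigma$. If $T$ and $T'$ share an edge $e$, join $x_T$ to $x_{T'}$ by a path $c$ of length at most $2\epsilon$ in the open star of $e$. Extending gradually along $c$ and using Lemma~\ref{lem:near}, we find that $z\alpha_T=z\alpha_Tc=z\alpha_{T'}$ in $H_k(\Pa^s_e)$. So we have a linear map
\[
F:Z\to E^2_{2,k}(s),\qquad F(z)=(z\alpha_T)_T .
\]

(a) The endpoint map is a fibration on $\Pa^\infty$, so each $\Pa^\infty_\tau$ has the homology of a fiber. If $z$ is essential, then $F(z)$ is nonzero in $E^2_{2,k}(\infty)$. By \eqref{eq:d2}, $d^2F(z)$ is nonzero in $E^2_{0,k+1}(\infty)$. But it is represented by a sum of classes in the groups $H_{k+1}(\Pa^s_v)$. One of these classes must be nonzero in $H_{k+1}(\Pa^\infty_v)$, and sliding it to $v$ proves (a).

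(b) Put $s'=s+2R+2\epsilon$. If $F(z)$ vanishes in $E^2_{2,k}(s')$, then sliding its $T_0$ component to $q$ gives $z\sigma=0$ in $V_k(s'+2\epsilon)$. By \eqref{eq:inj}, $z\sigma=0$ in $V_k(s)$. In view of \eqref{eq:d2}, the rank in (b) is therefore at most the rank of
\[
E^2_{0,k+1}(s)\to E^2_{0,k+1}(s').
\]
It remains to show that the image of this map lies in the image of $V_{k+1}(s')$.

Take a class in $H_{k+1}(\Pa^s_v)$ and slide it to $w\in H_{k+1}(v,s+\dist(v,q)+2\epsilon)$. Let $\beta$ be a minimizing geodesic from $v$ to $q$. Then $w\beta\in V_{k+1}(s')$, and $w\beta\rev\beta=w$ at level $s'+\dist(v,q)$. Since $\rev\beta$ minimizes distance from $q$, extending the paths of $w\beta$ gradually along $\rev\beta$ keeps them in $\Pa^{s'}$. Cutting $\rev\beta$ into arcs, each contained in the open star of a vertex, shows that the class in $E^2_{0,k+1}(s')$ never changes. Thus $w$ and $w\beta$ have the same image there.
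\end{proof}

\section{Raising the Degree by Reversing Loops}\label{sec:reverse}

Reversal is a length-preserving involution of $\Omega_p$. We denote its action on chains and classes by a bar.

\begin{lemma}\label{lem:reverse}
Let $k$ be odd and let $z\in H_k(p,t)$ be essential. If $z=\rev z$ in $H_k(p,t)$, then $H_{k+1}(p,t)$ contains an essential class.
\end{lemma}

\begin{proof}
Represent $z$ by a cycle $\zeta$, and choose a chain $\omega$ of loops shorter than $t$ with $\partial\omega=\zeta+\rev\zeta$. Then $\omega+\rev\omega$ is a cycle. We show that it is essential.

Its class in $H_{k+1}(\Omega_p)$ depends only on the class of $\zeta$ in $H_k(\Omega_p)$. Indeed, changing $\omega$ by a cycle has no effect, because reversal acts trivially on $H_{k+1}(\Omega_p)=\mathbb Z/2$. If $\zeta$ is changed by $\partial\xi$, we can change $\omega$ by $\xi+\rev\xi$, which leaves $\omega+\rev\omega$ as it is. So it suffices to exhibit one pair $(\zeta,\omega)$ in $\Omega_p$ for which $\zeta$ and $\omega+\rev\omega$ are both nonzero in homology. Lengths no longer matter.

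Identify $M$ with the round sphere, and let $\mu_\theta$ be the meridians from $p$ to its antipode. Define $\kappa:\mathbb T^2\to\Omega_p$ by $\kappa(\theta,\theta')=\mu_\theta\rev{\mu_{\theta'}}$. This map intertwines the exchange of coordinates with reversal. It sends the circle $\zeta_0=\{\theta'=0\}$ to $u$. It sends the torus to $u\rev u=u^2$, as one sees by inserting $\rev{\mu_0}\mu_0$ in the middle.

The loops $\kappa(\theta,\theta)$ contract along themselves through loops fixed by reversal. Hence $\kappa$ extends equivariantly to the space $X$ obtained by coning off the diagonal of $\mathbb T^2$, where the involution fixes the cone pointwise. The diagonal, $\zeta_0$ and $\rev{\zeta_0}$ cut the torus into two triangles, which the involution exchanges. Let $\omega_0$ be the union of one triangle and the cone. Then $\partial\omega_0=\zeta_0+\rev{\zeta_0}$ and $\omega_0+\rev{\omega_0}=\mathbb T^2$.

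Write $k=2j+1$, and let $f:\mathbb T^j\to\Omega_p$ represent $u^j$. Define
\[
\Phi:\mathbb T^j\times X\times\mathbb T^j\to\Omega_p,\qquad \Phi(a,x,b)=f(a)\,\kappa(x)\,\rev{f(b)},
\]
with each factor taking a third of the time. It is equivariant for the involution $(a,x,b)\mapsto(b,\rev x,a)$. Using the barycentric subdivision of an invariant cell structure, take $\zeta$ and $\omega$ to be the images of $\mathbb T^j\times\zeta_0\times\mathbb T^j$ and $\mathbb T^j\times\omega_0\times\mathbb T^j$. Then $\partial\omega=\zeta+\rev\zeta$, the cycle $\zeta$ represents $u^{2j+1}$, and $\omega+\rev\omega$ represents $u^{2j+2}$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In each part we fix $L$, assume that the number $N$ of geodesics shorter than $L$ is finite, and bound $L$ in terms of $N$. If $L$ were too large, we would find essential classes below level $L$ in every degree, contradicting Lemma~\ref{lem:count}. Each induction starts with the constant loop, which is an essential class in $H_0(p,\eta)$ for any $\eta>0$. We begin with the simplest part.

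\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We must show that $L\le(3N+1)d$. If not, choose $\eta>0$ such that $L\ge\eta+(3N+1)d'$, where $d'=d+\eta$. Put
\[
t_j=\eta+3d'j+2d'\sum_{i<j}D_i .
\]
We claim that for every $j$, both $V_j(L)$ and some $H_j(y,t_j)$ contain an essential class. This holds for $j=0$.

Suppose it holds up to $j$. Then $N\ge j+1+\sum_{i\le j}D_i$, so
\[
t_j+2d'+(D_j+1)2d'\le\eta+(3N+1)d'\le L .
\]
Apply Lemma~\ref{lem:count}(c) with $s_0=t_j+2d'$ and $W=2d'$. It gives a level $s\le t_j+2d'+2d'D_j$ at which Proposition~\ref{prop:move} applies, with $s+2d'\le L$. We obtain an essential class in $V_{j+1}(L)$, and one at some point $x$ at level $s+d'\le t_{j+1}$. The claim follows, and it is impossible because $N$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $kP-\delta=(k-1)P+\rho$, we must show that $L\le NP+\rho$. If not, choose $\eta>0$ such that $L\ge\eta+NP'+\rho'$, where $P'=P+\eta$ and $\rho'=\rho+\eta$. Note that $P'=\rho'+\delta$ and $P'\ge2R+\eta$. For even $j$ put
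\[
m_j=D_j+B_{j+1}+D_{j+1}+B_{j+2},\qquad t_j=\eta+P'(m_0+m_2+\dots+m_{j-2}).
\]
As $B_0\ge1$, Lemma~\ref{lem:count}(a) gives $N\ge1+\sum_{j\text{ even}} m_j$. Hence
\begin{equation}\label{eq:room}
L\ge t_j+(m_j+1)P'+\rho'.
\end{equation}
We show that if $H_j(p,t_j)$ contains an essential class, then $m_j\ge1$ and $H_{j+2}(p,t_{j+2})$ contains an essential class. By induction, this contradicts the finiteness of $N$. Fix a minimizing geodesic $\sigma$ from $p$ to $q$.

\emph{From degree $j$ to degree $j+1$.} By \eqref{eq:room}, Lemma~\ref{lem:count}(c) applies with $s_0=t_j+\rho'$ and $W=P'$. So we can use Proposition~\ref{prop:move}(a) at some level $s\le t_j+\rho'+D_jP'$ with $s+P'\le L$. It shows that $B_{j+1}\ge1$. It also gives an essential class at a point $x$, which we transport to $p$. The result has level at most $s+\dist(x,q)+\eta+\dist(x,p)\le s+\rho'$. Thus there is an essential class
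\[
z\in H_{j+1}(p,t),\qquad t=t_j+2\rho'+D_jP'.
\]
Write $D=D_{j+1}$ and $m=B_{j+1}+D+B_{j+2}\ge1$. In this notation, \eqref{eq:room} and the definition of $t_{j+2}$ become
\begin{equation}\label{eq:room2}
L\ge t+mP'+\delta,\qquad t_{j+2}=t+(m-2)P'+2\delta .
\end{equation}

\emph{From degree $j+1$ to degree $j+2$.} Suppose first that $z\sigma=\rev z\sigma$ in $V_{j+1}(t+\delta)$. Then $z=\rev z$ at level $t+2\delta$ by (T1), and Lemma~\ref{lem:reverse} gives an essential class in $H_{j+2}(p,t+2\delta)$. Its transport to $q$ has level $t+3\delta\le L$. So $B_{j+2}\ge1$ and $m\ge2$. Hence $t+2\delta\le t_{j+2}$, as required.

Otherwise $z\sigma$ and $\rev z\sigma$ are distinct nonzero elements of $V_{j+1}(t+\delta)$. Then $B_{j+1}\ge2$ and $m\ge D+2$. By \eqref{eq:room2}, Lemma~\ref{lem:count}(c) applies with $s_0=t+\rho'$ and $W=P'$. We can therefore use Proposition~\ref{prop:move}, with $Z$ spanned by $z$ and $\rev z$, at some level $s\le t+\rho'+DP'$ with $s+P'\le L$. Part (a) gives $B_{j+2}\ge1$ and, as before, an essential class in $H_{j+2}(p,s+\rho')$. There are two possibilities.
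\begin{itemize}
\item The classes $z\sigma$ and $\rev z\sigma$ are still distinct in $V_{j+1}(s)$. Part (b) gives $B_{j+2}\ge2$, so $m\ge D+4$. Then $s+\rho'\le t+(D+2)P'\le t_{j+2}$.
\item They are equal in $V_{j+1}(s)$. Then $z=\rev z$ at level $s+\delta$, and Lemma~\ref{lem:reverse} gives an essential class in $H_{j+2}(p,s+\delta)$. Since $m\ge D+3$, we have $s+\delta\le t+(D+1)P'\le t_{j+2}$.
\end{itemize}
In both cases $H_{j+2}(p,t_{j+2})$ contains an essential class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $q=p$. A non-constant geodesic loop differs from its reversal, so $N=2n+1$, where $n$ counts the pairs of mutually reverse non-constant loops. We must show that $L\le(\frac72n+4)d$. If not, choose $\eta>0$ such that $L\ge\eta+(\frac72n+4)d'$, where $d'=d+\eta$.

Let $n_j$ be the number of pairs of degree $j$. By Lemma~\ref{lem:count}, $B_0=2n_0+1$, and $B_j+D_{j-1}=2n_j$ for $j\ge1$. Define $t_0=\eta$ and
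\[
t_{j+1}=\begin{cases}t_j+3d'&\text{if }D_j=0,\\ t_j+(2n_{j+1}+2)d'&\text{if }D_j>0.\end{cases}
\]
Again we claim that for every $j$, both $V_j(L)$ and some $H_j(y,t_j)$ contain an essential class.

Suppose this holds up to $j$. Then $B_i\ge D_i+1$ for $i\le j$. Hence $2n_0\ge D_0$, and $2n_i\ge1+D_i+D_{i-1}$ for $1\le i\le j$. Let $\nu=n_0+\dots+n_j$, and let $C$ be the number of $i<j$ with $D_i>0$. These inequalities give $\nu\ge j$ and $2\nu\ge j+2C$, so
\[
t_j\le\eta+(2\nu+j+C)d'\le\eta+\tfrac72\nu d'.
\]
Put $m=n_{j+1}\le n-\nu$ and $s_i=t_j+2(i+1)d'$. Then $s_{m+1}\le L$. The loops of degree $j+1$ have at most $m$ different lengths. If $0\le i\le m$ and $[s_i,s_{i+1})$ contains none of these lengths, then it contains no death in degree $j$. Proposition~\ref{prop:move} then gives essential classes in $V_{j+1}(s_{i+1})$ and in some $H_{j+1}(x,s_i+d')$.

If $D_j=0$, the same conclusion holds with $i=0$, and $s_0+d'=t_{j+1}$. Suppose that $D_j>0$. If one of the intervals with $i<m$ contains none of the lengths, we are done, since $s_i+d'\le t_{j+1}$. Otherwise all the lengths lie below $s_m$. Taking $i=m$ gives an essential class in $V_{j+1}(s_{m+1})$. There are no births in degree $j+1$ in $[s_m,s_{m+1})$, so this class comes from level $s_m=t_{j+1}$. This proves the claim, which is again impossible.

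For the last sentence of (iii), apply the first with $\lceil k/2\rceil$ in place of $k$.
\end{proof}

\section{Spheres with Few Geodesics and the Proof of Theorem~\ref{thm:sharp}}\label{sec:examples}

Say that a Riemannian disk $K$ has \emph{constant width} $w$ if every geodesic that leaves $\partial K$ orthogonally first returns to $\partial K$ at time $w$, and does so orthogonally.

\begin{proposition}\label{prop:disk}
For every $\epsilon>0$ there is a smooth Riemannian disk of constant width at least $\pi/2$ in which every point is within $\pi/8+\epsilon$ of the boundary.
\end{proposition}

Let $O=\{x_1,x_2,x_3>0\}$ be the open octant of the unit sphere, with vertices $e_1,e_2,e_3$. The function $a_i=\arcsin x_i$ is the distance to the side opposite $e_i$. Its gradient lines are the meridians running from that side to $e_i$. We first deform all three functions at once.

\begin{lemma}\label{lem:deform}
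For every $\eta>0$ there are a smooth metric $g'$ and smooth functions $a'_1,a'_2,a'_3$ on $O$ such that
\[
|da_i'|_{g'}=1\qquad\text{and}\qquad\min_ia_i'\le\pi/8+3\eta .
\]
Outside a compact set $Q\subset O$, they agree with the round metric and with $a_1,a_2,a_3$.
\end{lemma}

\begin{proof}
Let $\one=(1,1,1)$ and $\mathcal C=\{c\in\mathbb R^3:\sum c_i=1,\ c_i<\frac12\text{ for all }i\}$. This convex set consists of the side lengths of the nondegenerate triangles of perimeter one. Suppose that three covectors $\xi_i$ span a plane and satisfy $\sum c_i\xi_i=0$ with $c\in\mathcal C$. Then there is a unique inner product in which they all have unit length, namely the one in which the $c_i\xi_i$ form a triangle with sides $c_i$. It depends smoothly on the $\xi_i$.

The map $a=(a_1,a_2,a_3)$ embeds $O$ as the surface $\sum\sin^2a_i=1$ in $(0,\pi/2)^3$. This surface is a graph $a=y+\psi_0(y)\one$ over an open subset of the plane $\one^\perp$, and we use $y$ as a coordinate on $O$. For any function $\psi$, the differentials of the components of $y+\psi(y)\one$ span the cotangent plane. They satisfy the linear relation with coefficients
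\[
c(\psi)=\tfrac13\one-\nabla\psi .
\]
We have $c(\psi_0)\in\mathcal C$. Indeed, its entries are proportional to $\sin2a_i>0$, and the $da_i$ are pairwise independent unit covectors for the round metric.

Now put
\[
\mu(y)=-\eta\log\sum_ie^{-y_i/\eta},\qquad \psi_1=\tfrac14\big(\tfrac\pi2-\mu\big)+\eta .
\]
Then $\min y_i-2\eta\le\mu\le\min y_i$. Also $c(\psi_1)=\frac14(\one+\lambda)\in\mathcal C$, where $\lambda$ is the probability vector proportional to $(e^{-y_i/\eta})_i$. Furthermore,
\[
\psi_0-\psi_1\le\tfrac14\Big(\sum a_i+\min a_i-\tfrac\pi2\Big)-\eta .
\]
The right side is negative near $\partial O$, because on $\partial O$ one $a_i$ vanishes and the other two add up to $\pi/2$.

Choose a smooth function $\chi$ with $0\le\chi'\le1$, $\chi(r)=0$ for $r\le0$, and $\chi(r)\ge r-\eta$ for all $r$. Set
\[
\psi=\psi_0-\chi(\psi_0-\psi_1),\qquad a'=y+\psi(y)\one .
\]
Then $a'=a$ outside a compact subset of $O$. At each point, $c(\psi)$ is a convex combination of $c(\psi_0)$ and $c(\psi_1)$, so it lies in $\mathcal C$. The conditions $|da_i'|_{g'}=1$ therefore define a smooth metric $g'$, which is round near $\partial O$. Finally, $\psi\le\psi_1+\eta$, so
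\[
4\min a_i'\le\sum a_i'+\min a_i'=4\psi+\min y_i\le\pi/2+10\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disk}]
Fix a small $\eta>0$, and take $g'$, $a_i'$ and $Q$ from Lemma~\ref{lem:deform}. Let $K_0$ be the closed $\eta$-neighborhood of $\rev O$ in the round sphere. Its boundary consists of six circular arcs, with radii $\eta$ and $\pi/2+\eta$ about each $e_i$. Its normal chords are the meridians of $\rev O$, extended by $\eta$ at both ends. So in the round metric it has constant width $w=\pi/2+2\eta$.

The boundary of $K_0$ is only $C^{1,1}$, and we smooth it as follows. The six junctions are the ends of the three chords that contain the sides of $O$. The geodesic curvature $\kappa$ of $\partial K_0$, measured toward the inside, is $\cot\eta$ or $-\tan\eta$. Both values exceed $\cot w$. Near one end of each of the three chords, mollify the boundary so that it stays $C^1$-close and keeps $\kappa>\cot w$. Near the other end, replace it by the parallel curve at distance $w$ from the mollified arc. This parallel curve is regular because $\cos w-\kappa\sin w\ne0$, and it has the same normal chords as the mollified arc.

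If these changes are small enough, we obtain a smooth disk $K$ of constant width $w$ in the round metric. It contains $\rev O$ in its interior and lies in the $2\eta$-neighborhood of $\rev O$. We may also assume that only chords disjoint from $Q$ have been changed.

Give $K$ the metric that equals $g'$ on $O$ and is round elsewhere. Normal chords that miss $Q$ are unaffected. Any other normal geodesic starts along an extended meridian, and enters $O$ at time $\eta$ in the direction $\pm\nabla a_i=\pm\nabla a_i'$ for some $i$. Since $|da_i'|_{g'}=1$, it follows a gradient line of $\pm a'_i$ while it is in $O$. As $a_i'$ is bounded, it eventually leaves $Q$ for the last time. From then on it follows a meridian through $e_i$ that meets $Q$, and this meridian belongs to an unchanged chord. The time spent in $O$ is the total change of $\pm a_i'$, which is $\pi/2$. The geodesic meets $\partial K$ orthogonally after a further time $\eta$. Thus $K$ still has constant width $w$.

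From a point of $O$, the descending gradient line of the smallest $a_i'$ reaches $\partial O$ after length at most $\pi/8+3\eta$. Every point of $K\setminus O$ is within $2\eta$ of $\partial K$. Taking $5\eta\le\epsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\eta>0$ be small. Take a disk $K$ of constant width $w\ge\pi/2$ in which every point is within $\pi/8+\eta$ of $\partial K$. For $h>\eta$, close it up with a cap carrying the metric
\[
dr^2+f(r,\theta)^2d\theta^2,\qquad 0\le r\le h,
\]
and let $p$ be the center of the cap. Choose $f$ positive for $r>0$, equal to $r$ near $r=0$, and such that near $r=h$ the metric continues that of $K$ smoothly in Fermi coordinates. We can also arrange that the circle $\Gamma=\{r=h-\eta\}$ has length at most $\eta$. The result is a smooth Riemannian 2-sphere.

Each geodesic from $p$ crosses the cap radially, crosses $K$ in time $w$, and returns radially to $p$ at time $T=w+2h$. The return map on the circle of directions at $p$ is continuous and injective, hence bijective. Let $q$ be a point of the cap with $r=\delta\in(0,h)$, so that $\dist(p,q)=\delta$. The geodesics from $p$ to $q$ have lengths
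\[
\delta,\quad T-\delta,\quad T+\delta,\quad 2T-\delta,\quad 2T+\delta,\quad\dots
\]
and each length occurs exactly once. In particular,
\[
\ell_k=kT/2-\delta\qquad\text{for even }k.
\]

For (i), take $h=2\eta$ and $\delta<\eta$. Every point is within $\pi/8+3\eta$ of $p$, so $P\le\pi/4+8\eta$. On the other hand, $\ell_k\ge k\pi/4$ for even $k$.

For (ii), take $h=\pi/8$ and $\delta<\eta$. Every point is within $\pi/8+2\eta$ of $\Gamma$, so $d\le\pi/4+5\eta$. On the other hand, $\ell_k\ge k(3\pi/8-\eta)$ for even $k$.

Both statements follow by taking $\eta$ small enough.
\end{proof}

\end{document}
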